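\documentclass[aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\rts{\sqrt s}
\def\mh{m_H}
\def\mz{M_Z}
\def\mev{~{\rm MeV}}
\def\gev{~{\rm GeV}}
\def\abi{~{\rm ab}^{-1}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{Higgs boson mass from a threshold scan at fixed beam energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the velocity of the Higgs boson in $e^+e^-\to ZH$ at
$\rts=240\gev$ determines its mass better than any measurement of the
threshold rate. For an ideal detector the gain in luminosity is a factor of 2
with two jet directions alone and 16 with the full velocity, and no model of
the Higgs decay is needed. We also give a calibration under which the two
leading systematic errors of the recoil mass largely cancel. In an analytic
estimate, the two steps lower the projected FCC-ee error from $4.0\mev$ to
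$3.0\mev$ (2.8 to $3.2\mev$, depending on the hadronic resolution) with no
additional running.
\end{abstract}

\maketitle

The LHC experiments have measured the Higgs boson mass $\mh$ to about
$100\mev$, and $20\mev$ is expected from their high-luminosity phase. An
$e^+e^-$ Higgs factory needs more. Its coupling measurements call for about
$10\mev$, and a search for $e^+e^-\to H$ requires that the resonance first be
located to within its $4.1\mev$ width \cite{azzurri,yukawa}. Barger, Berger,
Gunion and Han \cite{bbgh} proposed to obtain $\mh$ from the rate for
$\ell^+\ell^-\to ZH$ just above threshold, normalized to the rate at a higher
energy such as $\mz+\mh+20\gev$. For $\mh=100\gev$ they found an error of
$60\mev$ with $0.1\abi$.

In this Letter we show that the events at the normalization energy carry more
information on $\mh$ than those at threshold. A cut on the opening angle of
the two Higgs jets creates an $S$-wave threshold whose position can be chosen
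at will, so one data set contains a complete scan. The full Higgs velocity is
more powerful still, and its spectrum has a transform whose zeros do not
depend on how the Higgs boson decays. We use these facts, and a joint
calibration of the beam energy and the lepton momenta, to improve on the best
projection for an $e^+e^-$ collider. All our numbers follow from the formulas
below and the stated inputs; we have not performed a simulation.

Two existing results set the standard. Azzurri {\it et al.}\ \cite{azzurri}
updated the threshold method for $\mh=125\gev$. Eysermans {\it et al.}\
\cite{recoil} simulated the mass recoiling against $Z\to e^+e^-,\mu^+\mu^-$ at
FCC-ee. They find
\begin{equation}
\begin{aligned}
&\text{threshold, $5\abi$ at $217\gev$:}&& \Delta\mh=9\mev\ \text{(stat.)},\\
&\text{recoil, $10.8\abi$ at $240\gev$:}&&
\Delta\mh=(3.1\oplus2.2\oplus1.0\oplus0.9)\mev=4.0\mev .
\end{aligned}
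\label{known}
\end{equation}
The first figure becomes $5\mev$ for a perfect event selection. The terms in
the second line, added in quadrature, come from statistics, the mean $\rts$,
the lepton momentum scale and the beam energy spread.\footnote{Ref.~\cite{azzurri}
also anticipates a statistical error of 2 to $3\mev$ from kinematic fits to
all final states. That figure is an extrapolation, with systematic errors left
for later study. A scan of the $s$-channel resonance at a muon collider would
be more precise than any method discussed here.}
Hadronic final states have been studied with kinematic fits \cite{fits} and
with jet directions and transverse momentum balance \cite{tian}. In the
$\nu\bar\nu H$ channel, constraining the missing mass to $\mz$ is familiar
from LEP \cite{lep}, and Gu and Li \cite{guli} noted that errors on the Higgs
momentum have little effect near threshold. The isotropy of a scalar decay has
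been used at hadron colliders to make mass measurements independent of the
boost \cite{weights}. We use it in the opposite way, to measure the boost
independently of the decay.

We begin with the ideal case of tree-level rates, a perfect selection and no
smearing. We take $\mh=125\gev$, $\mz=91.19\gev$ and
$g\equiv\Gamma_Z/2=1.248\gev$. A luminosity $L$ gives
$\Delta\mh=(LI)^{-1/2}$, where $I$ is the Fisher information per unit
luminosity. For a stable $Z$ and Higgs momentum $p$, the cross section is
\cite{lqt}
\begin{equation}
\sigma_0=\frac{G_F^2\mz^4\,[1+(1-4\sin^2\theta_W)^2]}{96\pi s}\;
\frac{2p}{\rts}\;\frac{(4p^2+12\mz^2)/s}{(1-\mz^2/s)^2}\,.
\label{born}
\end{equation}
This is 239~fb at $240\gev$. For small $E=\rts-\mz-\mh$ it reduces to
$C\sqrt E$, with $C=78.5~{\rm fb}/{\rm GeV}^{1/2}$.

Folding with the $Z$ line shape gives $\sigma=C\,\re\sqrt{E+ig}$ at leading
order in the width, because a Lorentzian is the Poisson kernel of the upper
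half plane. Put $E+ig=\rho e^{i\phi}$. Then $\sigma=C\sqrt\rho\cos(\phi/2)$
and $|\partial\sigma/\partial\mh|=\sigma/2\rho$, so a rate measurement has
\begin{equation}
I_{\rm rate}=\frac{(\partial\sigma/\partial\mh)^2}{\sigma}
=\frac{C}{4g^{3/2}}\cos\frac\phi2\,\sin^{3/2}\phi
\le0.188\,\frac{C}{g^{3/2}}=10.6~\frac{\rm fb}{{\rm GeV}^2}\,.
\label{rate}
\end{equation}
The maximum is at $\tan(\phi/2)=3\cot\phi$, that is, $\cos\phi=1/4$.
Information adds over scan points, and a free normalization can only reduce
it. Hence no division of $1\abi$ among threshold energies does better than
$9.7\mev$ at this order. The full tree-level calculation of
Ref.~\cite{azzurri} gives $350\mev$ for $1~{\rm fb}^{-1}$, or $11\mev$ for
$1\abi$. We compare with the smaller figure.

Now fix $\rts=240\gev$, and let $\eta$ be the rapidity of the Higgs boson along
its flight direction, $\sinh\eta=p/\mh$. The rest of the event has mass
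$M_X^2=s+\mh^2-2\rts\,\mh\cosh\eta$. Setting $M_X=\mz$ and solving for the
Higgs mass defines
\begin{equation}
x(\eta)=\rts\cosh\eta-\bigl(s\sinh^2\eta+\mz^2\bigr)^{1/2}.
\end{equation}
For an on-shell $Z$ we have $p=51.6\gev$, $\eta=\eta_0=0.402$ and
$E_Z=104.8\gev$. Let $D=\rts\cosh\eta_0-\mh=134.6\gev$. If $\eta$ and $\rts$
are in error by $\Delta\eta$ and $\Delta\rts$, then to first order
\begin{equation}
x-\mh=\frac{\mz}{D}(M_X-\mz)-R\,\Delta\eta+\frac{E_Z}{D}\,\Delta\rts\,,
\qquad R=\frac{p\rts}{D}=92.0\gev .
\label{lin}
\end{equation}
Thus $x$ has a Lorentzian peak at $\mh$, with the reduced half-width
$\gamma=g\mz/D=0.845\gev$.

The peak can be located without measuring any jet energy. Divide the Higgs
decay products into two jets by a Lorentz-covariant rule, such as thrust
hemispheres in their common rest frame. Let the jets have four-momenta $q_i$
and energies $E_i$, and let $t=(1,{\bf 0})$ in the collision frame. Define $w$
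as the length of the part of $t$ orthogonal to both $q_1$ and $q_2$:
\begin{equation}
1+w^2=\frac{2E_1E_2\,q_1\!\cdot\!q_2-E_1^2q_2^2-E_2^2q_1^2}
{(q_1\!\cdot\!q_2)^2-q_1^2q_2^2}\,.
\end{equation}
This is unchanged when $q_1$ and $q_2$ are rescaled separately. For massless
jets with opening angle $\Theta$ it gives $w=\cot(\Theta/2)$.\footnote{The
minimum opening angle of a two-body decay is an old tool of pion physics
\cite{pion}. The opening angle of the Higgs jets in $ZH$ events has been
computed in QCD in Ref.~\cite{nnlo}.}

In the Higgs rest frame, $q_1$ and $q_2$ span the time axis and the jet axis,
and the spatial part of $t$ has length $\sinh\eta$. Therefore
$w=\sinh\eta\,\sin\theta^*$, where $\theta^*$ is the angle between the jet
axis and the boost. For a scalar, $\cos\theta^*$ is uniform, whatever the
parton shower and hadronization do. It follows that
\begin{equation}
\sigma(w>w_0)=\int_{p>\mh w_0}d\sigma\;\frac{\sqrt{p^2-\mh^2w_0^2}}{p}\,.
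\label{virtual}
\end{equation}
The cut replaces the phase-space factor $p$ of Eq.~(\ref{born}) by
$(p^2-\mh^2w_0^2)^{1/2}$. It moves the $S$-wave threshold to
$\rts=\mh(1+w_0^2)^{1/2}+(\mz^2+\mh^2w_0^2)^{1/2}$, and varying $w_0$ sweeps
this threshold through the actual collision energy.

To find the power of this scan, put $x_0=x({\rm arcsinh}\,w_0)$. Near the edge,
$1-w_0^2/\sinh^2\eta\simeq2\coth\eta_0\,(x_0-x)/R$. The same folding as before
gives, at leading order in the width,
\begin{equation}
\sigma(w>w_0)=C'\,\re\sqrt{x_0-\mh+i\gamma}\,,\qquad
C'=\sigma_0\Bigl(\frac{2\coth\eta_0}{R}\Bigr)^{1/2}
=57.0~\frac{\rm fb}{{\rm GeV}^{1/2}}\,.
\end{equation}
The independent data are the bins of $f=d\sigma/dx_0$. With
$x_0-\mh+i\gamma=\rho e^{i\phi}$, we have $f=C'\cos(\phi/2)/2\rho^{1/2}$,
$f'=-f\,(2\cos\phi-1)/2\rho$ and $|dx_0|=\gamma\,d\phi/\sin^2\phi$. The
substitution $v=\sin^2(\phi/2)$ then yields
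\begin{equation}
I_{\rm angle}=\int\frac{f'^2}{f}\,dx_0
=\frac{\sqrt2\,C'}{8\gamma^{3/2}}\int_0^1
\Bigl(\frac{1-v}{v}\Bigr)^{1/4}(1-4v)^2\,dv
=\frac{3\pi}{32}\frac{C'}{\gamma^{3/2}}=21.6~\frac{\rm fb}{{\rm GeV}^2}\,.
\label{angle}
\end{equation}
(The integral is $B(\frac34,\frac54)(1-3+\frac72)=3\pi\sqrt2/8$.) This is twice
the bound (\ref{rate}). Since $\int f'dx_0=0$, nothing is lost by leaving the
normalization free. The luminosity, overall efficiency and $ZZH$ coupling
strength therefore drop out.

If the ratio of the jet energies is also measured, $\eta$ itself is known. The
information on the center of a Lorentzian is $1/2\gamma^2$ per event, so
\begin{equation}
I_{\rm velocity}=\frac{\sigma_0}{2\gamma^2}=167~\frac{\rm fb}{{\rm GeV}^2}\,.
\label{velocity}
\end{equation}
For $1\abi$, Eqs.~(\ref{rate}), (\ref{angle}) and (\ref{velocity}) give
$\Delta\mh=9.7$, 6.8 and $2.4\mev$.

In practice, neutrinos and other losses move the visible four-velocity away
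from the true one. The resulting shifts in $x$ are of order a GeV, and one
might expect a few-MeV measurement to need an extremely accurate model of $b$
fragmentation and decay. It does not. Suppose that the reconstructed
four-velocity is a Lorentz-covariant, possibly random, function of the Higgs
decay products, and that the event selection is Lorentz invariant. This allows
any fragmentation, the loss of all neutrinos, a wrong energy scale for each
particle species, and any covariant correction for these effects. Because the
Higgs boson is a narrow scalar, the reconstructed velocity is then isotropic in
the Higgs rest frame. Its rapidity $r$ in that frame has some unknown
distribution, independent of the production.

Let $\hat\eta$ be the reconstructed rapidity in the collision frame. We claim
that for every $\lambda$
\begin{equation}
\Bigl\langle\frac{\sin\lambda\hat\eta}{\sinh\hat\eta}\Bigr\rangle
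=S(\lambda)K(\lambda),\qquad
S=\Bigl\langle\frac{\sin\lambda\eta}{\sinh\eta}\Bigr\rangle,\qquad
K=\Bigl\langle\frac{\sin\lambda r}{\lambda\sinh r}\Bigr\rangle .
\label{factor}
\end{equation}
To prove this, note that
$\cosh\hat\eta=\cosh\eta\cosh r+\sinh\eta\sinh r\cos\theta$, with $\cos\theta$
uniform. At fixed $\eta$ and $r$ the distribution of $\hat\eta$ is therefore
\begin{equation}
dP=\frac{\sinh\hat\eta\;d\hat\eta}{2\sinh\eta\,\sinh r}\,,\qquad
|\eta-r|<\hat\eta<\eta+r\,.
\label{flat}
\end{equation}
The integral of $\sin\lambda\hat\eta$ over this interval is
$2\sin\lambda\eta\,\sin\lambda r/\lambda$. Averaging over the independent
variables $\eta$ and $r$ gives Eq.~(\ref{factor}).\footnote{Mathematically,
this is the product formula for spherical functions on hyperbolic space
\cite{helgason}. Its flat-space analogue makes the diffraction zeros of a
nucleus independent of the surface smearing in Helm's model \cite{helm}.}

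The function $S$ involves only the electroweak production process, including
$WW$ fusion, initial-state radiation and the beam spectrum. Its zeros
$\lambda_n(\mh)$ are calculable, and by Eq.~(\ref{factor}) they survive any
such decay and reconstruction. For any summable coefficients $h_n$, the weight
\begin{equation}
\psi(\hat\eta;\mh)=\sum_n h_n\,
\frac{\sin[\lambda_n(\mh)\hat\eta]}{\sinh\hat\eta}
\label{weight}
\end{equation}
has exactly zero mean at the true mass. We determine $\mh$ by requiring that
the sum of $\psi$ over the events vanish, after the non-Higgs background is
subtracted. The function $K$ affects the error of this estimator, but it need
not be known.

For a realistic estimate of that error we include radiation, smearing and
background, again at leading order in the width of the peak. Initial-state
radiation raises $x$ by an amount $y$, with the soft-photon density
$\beta y^{\beta-1}/Y^\beta$ \cite{kf}, where
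$\beta=(2\alpha/\pi)[\ln(s/m_e^2)-1]=0.117$. We let this form extend to the
kinematic limit $Y=24\gev$. That overstates the tail, which is really cut off
earlier by the falling cross section. For $kY\gg1$, the variable
$u=x(\hat\eta)-\mh$ has the characteristic function
\begin{equation}
\langle e^{iku}\rangle=e^{i\delta}F(k),\qquad \delta=\frac{\pi\beta}{2},\qquad
F(k)=\frac{\Gamma(1+\beta)}{(kY)^\beta}\,e^{-\gamma k-\sigma_x^2k^2/2}.
\end{equation}
Here $\sigma_x=R\sigma_\eta\oplus0.25\gev$. The first term models the
reconstruction by a Gaussian rapidity error $\sigma_\eta$ per component. The
second comes from the $314\mev$ spread in $\rts$ \cite{recoil}.

With $k=\lambda/R$ one finds $S\propto\sin(\lambda\eta_0-\delta)$, so that
$\lambda_n\eta_0=n\pi+\delta$ and
$\sin\lambda_n\hat\eta=(-1)^{n+1}\sin(k_nu-\delta)$. Choose
$h_n=(-1)^{n+1}e^{-ck_n}$, with $c$ comparable to the peak width. The $k_n$ are
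spaced by only $\pi/R\eta_0=0.085\gev^{-1}$, so we may replace the sum by an
integral. Up to a constant factor,
\begin{equation}
\psi=\im\bigl(e^{-i\delta}z\bigr),\qquad
z=\frac1{c-iu}=\int_0^\infty e^{-(c-iu)k}\,dk\,.
\end{equation}
Define $A_j=\int_0^\infty k^je^{-ck}F(k)\,dk$. Then
$\langle z\rangle=e^{i\delta}A_0$ and $\langle z^2\rangle=e^{i\delta}A_1$. From
$dz/du=iz^2$ we get $\langle\psi'\rangle=A_1$. From $|z|^2=\re z/c$ we get
$\langle\psi^2\rangle=(A_0-cA_1)\cos\delta/2c$. A flat continuum of $n_B$
events per GeV adds $n_B\int\psi^2du=\pi n_B/2c$ to the variance of
$\sum\psi$. For $N$ signal events, therefore,
\begin{equation}
(\Delta\mh)^2=\frac{(A_0-cA_1)\cos\delta+\pi n_B/N}{2cA_1^2\,N}\,.
\label{error}
\end{equation}
As a check, $\beta=\sigma_x=n_B=0$ and $c=\gamma$ give $2\gamma^2/N$, which
reproduces Eq.~(\ref{velocity}).

Independent energy errors on light particles contribute equally to the
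variances of the mass and of the rest-frame momentum vector. So $\sigma_\eta$
is the fractional mass resolution divided by $\sqrt3$. The IDEA detector
assumed in Ref.~\cite{recoil} measures hadrons to $30\%/\sqrt E$
\cite{hadronic}. With about $15\gev$ in neutral hadrons, this gives
$\sigma_\eta\simeq0.005$. The 3.8\% mass resolution of the CEPC full simulation
\cite{cepc} gives $\sigma_\eta\simeq0.02$. Semileptonic decays will add to
these values by an amount that depends on how well they are corrected, which we
have not calculated. We take 0.01 as a reference value and show results from
0.005 to 0.02.

The advantage over counting survives such resolutions. On the footing of
Eq.~(\ref{rate}), namely $\beta=n_B=0$ and $N=\sigma_0\times1\abi$,
Eq.~(\ref{error}) gives 3.9, 5.7 and $9.5\mev$ for $\sigma_\eta=0.01$, 0.02 and
0.04 (with $c=2$, 4 and $8\gev$). The best rate scan catches up only when each
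component of the Higgs momentum is uncertain by $5\gev$.

For FCC-ee we apply Eq.~(\ref{weight}) only to $Z\to\nu\bar\nu$, where all
hadrons come from the Higgs boson. With $10.8\abi$, the preselection of
Ref.~\cite{hadronic} retains $2.4\times10^5$ such events with
$H\to b\bar b,c\bar c,gg$. Its lepton veto makes them disjoint from the recoil
sample. We assume $N=2\times10^5$ after flavor tagging, and
$n_B/N=0.015\gev^{-1}$. This is a continuum of $0.7N$ events over the kinematic
range $102<x<149\gev$; $WW$ fusion supplies $0.14N$ \cite{hadronic}.
Table~\ref{results} lists the statistical error of the resulting estimate
$m_\nu$. At the reference resolution it is $6.4\mev$. This one channel, taken
from the planned run, thus improves on the $9\mev$ expected from a dedicated
threshold run.

The production line shape must still be predicted. An error $\Delta\delta$ in
the phase shifts $m_\nu$ by $(A_0/A_1)\Delta\delta$, or about $3\mev$ for
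$\Delta\delta=10^{-3}$. Besides radiation, the interference with $WW$ fusion and
any slope of the efficiency contribute to this phase. A 1\% error in $n_B$
shifts $m_\nu$ by $0.01\pi n_B\sin\delta/NA_1\simeq1\mev$. We allow $3\mev$ in
total for line-shape and background effects. This allowance is a requirement on
the eventual analysis, which we have not shown to be met.

The Higgs velocity gives a second estimate, $m_\ell$, in $\ell^+\ell^-H$
events, where $\sinh\eta=|{\bf p}_{\ell\ell}|/\mh$. This is close in spirit to
Ref.~\cite{tian}. By Eq.~(\ref{flat}), the weight
$(\hat\eta-\eta)/\sinh\hat\eta$ has zero mean for any distribution of $r<\eta$.
Setting its sum to zero gives
\begin{equation}
\Delta m_\ell=\mh\coth\eta_0\;\frac{\sigma_\eta\oplus0.003}{\sqrt{N_\ell}}\,,
\qquad \mh\coth\eta_0=328\gev .
\label{mell}
\end{equation}
The 0.003 allows for a $0.4\gev$ difference between $p$ and
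$|{\bf p}_{\ell\ell}|$ from soft radiation, beam spread and tracking. Of the
$9.3\times10^4$ events selected in Ref.~\cite{recoil}, we take
$N_\ell=5\times10^4$ to be hadronic Higgs decays in the recoil peak. The error
of $m_\ell$ comes mainly from the hadrons, so we treat it as independent of the
recoil mass.

More events are of limited use unless the systematic errors in
Eq.~(\ref{known}) are also reduced. Let $\epsilon$ and $a$ be the fractional
errors in the assumed $\rts$ and in the lepton momentum scale, the latter
averaged over flavors with the weights of the recoil fit. Differentiating
$m_{\rm rec}^2=s+M_{\ell\ell}^2-2\rts E_{\ell\ell}$ gives the shift
\begin{equation}
m_{\rm rec}-\mh=(D+\mh)\,\epsilon-D\,a=\mh\,\epsilon+D\,(\epsilon-a)\,.
\label{euler}
\end{equation}
Ref.~\cite{recoil} treats $\epsilon$ and $a$ as separate nuisance parameters.
Its errors of 2.2 and $1.0\mev$ correspond to
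$\sigma_\epsilon=8.3\times10^{-6}$ and $\sigma_a=7.4\times10^{-6}$. The second
form of Eq.~(\ref{euler}) shows that most of their effect cancels once the
difference $\epsilon-a$ is known.

That difference can be measured with no absolute standard. In
$e^+e^-\to\ell^+\ell^-\gamma$, the quantity
$E_{\ell\ell}+|{\bf p}_{\ell\ell}|$ equals $\rts$ whatever the dilepton mass, so
its peak is not broadened by $\Gamma_Z$. Madison and Wilson \cite{mw}, following
Barklow, developed this as a beam energy measurement. They found a statistical
precision of $1.9\times10^{-6}$ with $2\abi$ at the ILC, and identified the
tracker scale as the limitation. Here that limitation is absent, since the ratio
of the assumed $\rts$ to the peak position is just $1+\epsilon-a$.

The radiative return to the $Z$ supplies enough events. Its cross section is
\begin{equation}
\frac\beta2\,\frac{1+\mz^4/s^2}{1-\mz^2/s}\;
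\frac{\pi\mz\Gamma_Z}{s}\,\sigma_{\rm peak}=1.7~{\rm pb}
\end{equation}
per flavor, where $\sigma_{\rm peak}=2.0$~nb. Half of these events have both
leptons below $100\gev$, which leaves $1.9\times10^7$ for the two flavors. A
momentum resolution of 0.4\% and the 0.185\% beam spread give a peak width of
at most 0.44\%. If only a quarter of the events are reconstructed in the peak,
$\epsilon-a$ is measured to $\sigma_d=2\times10^{-6}$.

Put $T=\sigma_\epsilon^2+\sigma_a^2+\sigma_d^2$. After this measurement, in
units of $10^{-12}$,
\begin{equation}
\langle\epsilon^2\rangle=\sigma_\epsilon^2-\frac{\sigma_\epsilon^4}{T}=32.0,\quad
\langle a^2\rangle=\sigma_a^2-\frac{\sigma_a^4}{T}=31.5,\quad
\langle\epsilon a\rangle=\frac{\sigma_\epsilon^2\sigma_a^2}{T}=29.8\,.
\label{cov}
\end{equation}
Equation~(\ref{euler}) now gives $0.8\mev$ in place of
$2.2\oplus1.0=2.4\mev$, and the total recoil error falls to
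$3.3\mev$.\footnote{This assumes one momentum scale per lepton flavor. The
independence of the original constraints on $\epsilon$ and $a$ matters little.
Discarding the one on $a$ gives $\mh\sigma_\epsilon\oplus D\sigma_d=1.1\mev$
and raises our totals by about $0.1\mev$.}

Finally we average $m_{\rm rec}$, $m_\nu$ and $m_\ell$, weighting each by its
inverse uncorrelated variance. At the reference resolution the uncorrelated
errors are $3.1\oplus0.9$, $6.4\oplus3$ and $15\mev$. The weights are 0.799,
0.166 and 0.035, and the combined uncorrelated error is $2.88\mev$. The
calibration shifts of the three estimates are Eq.~(\ref{euler}),
$(E_Z\rts/D)\,\epsilon$ and $\mh a$. Their weighted sum is
$(238\epsilon-103a)\gev$, whose error is $0.83\mev$ by Eq.~(\ref{cov}). Thus
\begin{equation}
\Delta\mh=(2.88\oplus0.83)\mev=3.0\mev .
\label{final}
\end{equation}
Table~\ref{results} gives the totals for the other resolutions. With its
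systematic errors held fixed, the analysis of Ref.~\cite{recoil} would need
about four times the planned luminosity to match Eq.~(\ref{final}).

We add two remarks. First, a real detector is not Lorentz covariant. Energy
thresholds, nonlinear response and angular cuts are not covered by
Eq.~(\ref{factor}), and Eq.~(\ref{final}) assumes that they have been corrected
from the known detector response. The data can check this. A residual common
shift $\zeta$ of $\hat\eta$ moves $m_\nu$ by $-92\,\zeta\gev$ and $m_\ell$ by
$-328\,\zeta\gev$, so $1.39\,m_\nu-0.39\,m_\ell$ is free of it. This
combination has an uncorrelated error of $11.5\mev$ at the reference
resolution. Using it in place of $m_\nu$ and $m_\ell$ gives a total of
$3.2\mev$ with $\zeta$ left free. Second, we have not used $Z\to q\bar q$, which
is 70\% of the sample. Assigning hadrons to the two bosons violates the
hypothesis of Eq.~(\ref{factor}), so that channel needs a separate study.

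In conclusion, the $ZH$ threshold can be scanned without changing the beam
energy. The movable threshold (\ref{virtual}) and the factorization
(\ref{factor}) are exact consequences of the zero spin of the Higgs boson. For
an ideal detector, the jet directions and the full velocity carry 2 and 16
times the information of the best rate scan. At FCC-ee, the joint calibration
lowers the projected error from 4.0 to $3.3\mev$ using leptons alone. The Higgs
velocity lowers it further, to between 2.8 and $3.2\mev$, under assumptions on
resolution, background and line shape that a detector simulation should now
test. The Higgs resonance would then be located to about three quarters of its
natural width.

\begin{thebibliography}{99}

\bibitem{azzurri} P.~Azzurri {\it et al.}, Eur.\ Phys.\ J.\ Plus {\bf 137}, 23
(2022), arXiv:2106.15438.

\bibitem{yukawa} D.~d'Enterria, A.~Poldaru and G.~Wojcik, Eur.\ Phys.\ J.\ Plus
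{\bf 137}, 201 (2022), arXiv:2107.02686.

\bibitem{bbgh} V.~Barger, M.~S.~Berger, J.~F.~Gunion and T.~Han, Phys.\ Rev.\
Lett.\ {\bf 78}, 3991 (1997), hep-ph/9612279.

\bibitem{recoil} J.~Eysermans, A.~Li, G.~Bernardi, C.~Paus, E.~Perez and
M.~Selvaggi, arXiv:2608.12071.

\bibitem{fits} A.~Juste, hep-ex/9912041; P.~Garcia-Abia, W.~Lohmann and
A.~Raspereza, hep-ex/0505096; P.~Azzi {\it et al.}, arXiv:1208.1662.

\bibitem{tian} J.~Tian, {\it A new method for measuring the Higgs mass at the
ILC}, ILD-PHYS-PUB-2019-001.

\bibitem{lep} ALEPH, DELPHI, L3 and OPAL Collaborations, Phys.\ Lett.\ B
{\bf 565}, 61 (2003), and references therein.

\bibitem{guli} J.~Gu and Y.-Y.~Li, arXiv:1709.08645.

\bibitem{weights} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya,
arXiv:1305.6150; K.~Agashe, R.~Franceschini and D.~Kim, Phys.\ Rev.\ D
{\bf 88}, 057701 (2013).

\bibitem{lqt} B.~W.~Lee, C.~Quigg and H.~B.~Thacker, Phys.\ Rev.\ D {\bf 16},
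1519 (1977).

\bibitem{pion} W.~Chinowsky and J.~Steinberger, Phys.\ Rev.\ {\bf 93}, 586
(1954).

\bibitem{nnlo} {\it NNLO QCD predictions for jet observables in $ZH$ production
at electron-positron colliders}, arXiv:2510.20485.

\bibitem{helgason} S.~Helgason, {\it Groups and Geometric Analysis} (Academic
Press, 1984), Chap.~IV.

\bibitem{helm} R.~H.~Helm, Phys.\ Rev.\ {\bf 104}, 1466 (1956).

\bibitem{kf} E.~A.~Kuraev and V.~S.~Fadin, Sov.\ J.\ Nucl.\ Phys.\ {\bf 41},
466 (1985).

\bibitem{hadronic} A.~Del Vecchio {\it et al.}, JHEP {\bf 04}, 181 (2026),
arXiv:2511.23149, Sec.~2 and Table~2.

\bibitem{cepc} {\it Jet performance at the Circular electron-positron
Collider}, arXiv:2104.05029; see also arXiv:1806.04879.

\bibitem{mw} B.~Madison and G.~W.~Wilson, arXiv:2209.03281, and the work of
T.~Barklow cited there.

\end{thebibliography}

\begin{table}[htb]
\caption{Analytic projections for $10.8\abi$ at $\rts=240\gev$. The statistical
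errors $\Delta m_\nu$ and $\Delta m_\ell$ follow from Eqs.~(\ref{error}) and
(\ref{mell}). The last column includes the recoil mass and the systematic
errors described in the text, and is to be compared with the $4.0\mev$ of
Ref.~\cite{recoil}.}
\label{results}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\sigma_\eta$ & $\sigma_x$ & $c$ & $A_0$ & $A_1$ & $\Delta m_\nu$ &
$\Delta m_\ell$ & Total\\
 & (GeV) & (GeV) & (GeV$^{-1}$) & (GeV$^{-2}$) & (MeV) & (MeV) & (MeV)\\
\hline
0.005 & 0.52 & 1.0 & 0.388 & 0.1645 & 5.0 & 8.5 & 2.8\\
0.010 & 0.95 & 1.5 & 0.299 & 0.0914 & 6.4 & 15 & 3.0\\
0.020 & 1.86 & 2.0 & 0.227 & 0.0476 & 9.9 & 30 & 3.2\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
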